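\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\;\mathrm{d}}

\begin{document}
\title{A short proof that no additional tournaments are quasirandom-forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tournament $H$ is quasirandom-forcing if large tournaments can have
asymptotically the same density of $H$ as a random tournament only by being quasirandom.
Hancock et al.~[European J. Combin. 108 (2023), 103632] proved, with computer assistance, that
no tournament has this property besides the transitive tournaments with at least $4$ vertices and
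one tournament with $5$ vertices.
We give a short self-contained proof that needs neither a computer nor a list of small tournaments.
In the main case, that of $6$ vertices, two perturbations of the random tournament show that
a counterexample would be contained in the Paley tournament of order $7$ or $11$, and
the symmetries of these two tournaments rule this out.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The theory of quasirandomness asks which deterministic conditions make a large structure resemble a random one.
For graphs, it was developed by R\"odl~\cite{Rod86}, Thomason~\cite{Tho87} and Chung, Graham and Wilson~\cite{ChuGW89}, and
it was carried over to tournaments by Chung and Graham~\cite{ChuG91}.
A single count is sometimes enough:
a tournament $H$ is called \emph{quasirandom-forcing}
if having asymptotically the same density of $H$ as a random tournament already implies quasirandomness.

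The transitive tournament $T_k$ is quasirandom-forcing whenever $k\ge 4$;
see~\cite{CorR17} and~\cite[Exercise 10.44]{Lov93}.
Coregliano, Parente and Sato~\cite{CorPS19} found one more example,
the tournament $F_5$ in Figure~\ref{fig:F5}.
It arises from the transitive tournament with vertices $v_1,\ldots,v_5$, in this order,
by reversing the edges $v_1v_3$ and $v_3v_5$.
Buci\'c, Long, Shapira and Sudakov~\cite{BucLSS21} excluded non-transitive examples with more than six vertices, and
Hancock, Kabela, Kr\'al', Martins, Parente, Skerman and Volec~\cite{HanKKMPSV23} showed that the list is complete.

\begin{theorem}[Hancock et al.~\cite{HanKKMPSV23}]
\label{thm:main}
Every quasirandom-forcing tournament is isomorphic to $F_5$ or to $T_k$ for some $k\ge 4$.
\end{theorem}

\begin{figure}
\begin{center}
\begin{tikzpicture}[>=latex]
\foreach \i in {1,...,5}
  \node[circle,draw,inner sep=1.5pt] (v\i) at ({306-72*\i}:1.5) {$v_{\i}$};
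\foreach \i/\j in {1/2,3/1,1/4,1/5,2/3,2/4,2/5,3/4,5/3,4/5}
  \draw[->] (v\i) -- (v\j);
\end{tikzpicture}
\end{center}
\caption{The tournament $F_5$.}
\label{fig:F5}
\end{figure}

The proof in~\cite{HanKKMPSV23} goes through a computer-verified table of the $55$ non-transitive $6$-vertex tournaments.
General arguments apply to $41$ of them.
The other $14$ are handled by counting their copies in two tournaments found by computer search, with $11$ and $15$ vertices, and
by computing three density polynomials of degree up to $12$.
For smaller tournaments, the proof also draws on~\cite{BeiH65,CorPS19}.

We give a proof of Theorem~\ref{thm:main} that is carried out entirely by hand.
Its only external ingredient is the standard fact that tournament limits can be approximated by finite tournaments.
The new idea is to count \emph{aligned} pairs:
pairs of vertices that are treated alike by all other vertices, or oppositely by all other vertices.
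A perturbation of the random tournament on a set of measure $\eps$ multiplies
the density of a $6$-vertex tournament with $m$ aligned pairs by
\[1+(8m-15)\eps^2+O(\eps^3).\]
Since $m$ is never equal to one, this disposes of every non-transitive $6$-vertex tournament with an aligned pair.
For instance, both tournaments for which the $15$-vertex construction is used in~\cite{HanKKMPSV23} have two aligned pairs,
so that construction is replaced by the inequality $16>15$.
The absence of aligned pairs, together with a simple condition on degrees, is so restrictive that
an embedding into a Paley tournament can be read off directly, and one embedding is all that we need.

Several other ingredients come from earlier work, and we include their proofs.
Proposition~\ref{prop:large} and the argument for seven or more vertices are due to Buci\'c et al.~\cite{BucLSS21}.
Blow-ups of the Paley tournaments of orders $7$ and $11$ were used in~\cite{HanKKMPSV23}, and
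iterated blow-ups of the cyclic triangle in~\cite{CorPS19}.
Our degree condition varies the argument that~\cite{HanKKMPSV23} applies to tournaments with a source;
a related condition appears in~\cite{BucLSS21}.
We also use the classical operation of switching~\cite{BabC00};
aligned pairs and their invariance under switching occur, under another name,
in work on determinants of tournaments~\cite{ZenYZL25}.

Section~\ref{sec:prelim} fixes the notation and reduces the problem to exceeding the random density.
The two perturbations are analyzed in Section~\ref{sec:general}.
In Section~\ref{sec:constructions}, we map the tournaments that survive them to Paley tournaments and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

We write $u\to v$, and say that $u$ \emph{beats} $v$, if the edge between $u$ and $v$ is oriented towards $v$.
For sets, $X\to Y$ means that each vertex of $X$ beats each vertex of $Y$.
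The out-degree of $v$ is $d^+(v)$.
A \emph{source} beats all other vertices, and a \emph{sink} beats none.

A vertex $w\notin\{u,v\}$ \emph{separates} two vertices $u$ and $v$ if it beats exactly one of them, and
$s(u,v)$ is the number of such vertices $w$.
A pair $\{u,v\}$ in a $k$-vertex tournament is \emph{aligned} if $s(u,v)\in\{0,k-2\}$.
There are $d^+(u)+d^+(v)-1$ edges from $\{u,v\}$ to the other vertices, and
the separating vertices are those receiving exactly one of these edges. Hence,
\begin{equation}
\label{eq:parity}
s(u,v)\equiv d^+(u)+d^+(v)-1\pmod 2.
\end{equation}

We call a tournament \emph{triangular} if its vertices can be partitioned into three non-empty sets with $X\to Y\to Z\to X$.
If a vertex $b$ of out-degree one beats a vertex $a$ of in-degree one,
then $a\to w\to b$ for every other vertex $w$, so the tournament is triangular (provided it has a third vertex).
In particular, \emph{a $4$-vertex tournament with no source and no sink is triangular}:
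its out-degrees are $1,1,2,2$, and
since the two vertices of out-degree one span only one edge, one of them beats a vertex of out-degree two.

Let $H$ be a $k$-vertex tournament.
Its \emph{density} $d(H,G)$ in a tournament $G$ is the proportion of $k$-element vertex sets of $G$ that induce a copy of $H$.
In a uniformly random tournament, the expected density is $r(H)=k!\,2^{-\binom{k}{2}}/\lvert\Aut(H)\rvert$.
A sequence $(G_n)_{n\in\NN}$ of tournaments, whose orders are always assumed to tend to infinity,
is \emph{quasirandom} if $d(F,G_n)$ tends to $r(F)$ for all tournaments $F$.
The tournament $H$ is \emph{quasirandom-forcing} if this condition for $F=H$ alone implies that the sequence is quasirandom.
Reversing all edges preserves both notions.

A \emph{tournamenton} is a measurable map $W\colon[0,1]^2\to[0,1]$ satisfying the identity $W(x,y)+W(y,x)=1$.
We work with the normalized density
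\begin{equation}
\label{eq:rho}
\rho(H,W)=\int_{[0,1]^{V(H)}}\prod_{u\to v}2W(x_u,x_v)\dd x,
\end{equation}
where the product ranges over the edges of $H$.
For every tournamenton $W$, there is a sequence $(G_n)_{n\in\NN}$ that \emph{converges} to $W$, in the sense that
\[\lim_{n\to\infty}d(H,G_n)=\rho(H,W)\,r(H)\qquad\mbox{for every tournament $H$.}\]
Such a sequence is obtained with probability one by sampling independent uniform points $x_1,\ldots,x_n\in[0,1]$ and
letting $i$ beat $j$ with probability $W(x_i,x_j)$, independently for different pairs;
see~\cite{DiaJ08,LovS06} or~\cite[Section 2]{NoeRS26}.

\begin{proposition}
\label{prop:large}
If $H$ is non-transitive and $\rho(H,W)>1$ for some tournamenton $W$, then $H$ is not quasirandom-forcing.
\end{proposition}

\begin{proof}
Let $W_\alpha$ be the tournamenton that agrees with $W$ on $[0,\alpha]^2$ and
is equal to $1$ at all other points $(x,y)$ with $x>y$.
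The value $\rho(H,W_\alpha)$ depends continuously on $\alpha$.
It exceeds one for $\alpha=1$, and it vanishes for $\alpha=0$ because $H$ has a directed cycle.
So $\rho(H,W_\alpha)=1$ for some $\alpha<1$.
In a sequence converging to this $W_\alpha$, the limit density of $H$ is $r(H)$,
while that of $T_j$ is at least $(1-\alpha)^j$, which is more than $r(T_j)=j!\,2^{-\binom{j}{2}}$ for large $j$.
\end{proof}

\section{General arguments}
\label{sec:general}

We now derive two necessary conditions, one on single vertices and one on pairs.

\begin{proposition}
\label{prop:degrees}
A non-transitive quasirandom-forcing tournament $H$ with $k\in\{4,5,6\}$ vertices has no source and no sink.
If $k=6$, then it has at most one vertex of out-degree four and at most one vertex of out-degree one.
\end{proposition}

\begin{proposition}
\label{prop:pairs}
A non-transitive quasirandom-forcing tournament $H$ with $k$ vertices has at most $2^{3-k}\binom{k}{2}$ aligned pairs.
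If $k=6$, then it has none.
\end{proposition}

Both proofs use a tournamenton $W$ that is equal to $1/2$ on $I^2$ and on $J^2$, where $I=[0,\eps)$ and $J=[\eps,1]$.
Such a tournamenton is determined by its values on $I\times J$.
For $S\subseteq V(H)$, let $c_S$ be the mean of the integrand in~\eqref{eq:rho}
over the points with $x_v\in I$ for $v\in S$ and $x_v\in J$ for $v\notin S$.
Only the edges between $S$ and its complement affect $c_S$; in particular, $c_\emptyset=1$.
In both proofs, the numbers $c_S$ do not depend on $\eps$, and we have
\begin{equation}
\label{eq:expand}
\rho(H,W)=1+\sum_{S\subseteq V(H)}\eps^{|S|}(1-\eps)^{k-|S|}\,(c_S-1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:degrees}]
Set $W=2/3$ on $I\times J$. Then $c_{\{v\}}=2^{d^+(v)}(2/3)^{k-1}$.
By Proposition~\ref{prop:large}, the coefficient of $\eps$ in~\eqref{eq:expand} is not positive, that is,
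\[\sum_{v\in V(H)}2^{d^+(v)}\le k\,(3/2)^{k-1}.\]
So the sum is at most $13$, $25$ and $45$ for $k=4$, $5$ and $6$, respectively.
Now use that $2^d\ge 2d$ for every integer $d\ge 0$.
A source would make the sum at least $2^{k-1}+2\binom{k-1}{2}$, which is $14$, $28$ and $52$, respectively.
For $k=6$, two vertices of out-degree four would make it at least $16+16+2\cdot 7=46$.
The other claims follow by reversing all edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Let $\sigma\colon[0,1]\to\{-1,1\}$ be equal to $1$ exactly on the first half of $I$ and the first half of $J$, and set
\[2W(x,y)=1+\sigma(x)\sigma(y)\qquad\mbox{for $(x,y)\in I\times J$.}\]
In other words, the four halves form a directed $4$-cycle.
Put $A_{uw}=1$ if $u\to w$ and $A_{uw}=-1$ if $w\to u$. Then
\[c_S=\EE\prod_{w\notin S}\prod_{u\in S}\left(1+A_{uw}\sigma_u\sigma_w\right),\]
where $\sigma_v$, $v\in V(H)$, are independent uniform signs.
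Averaging over the signs $\sigma_w$ with $w\notin S$ gives $c_{\{u\}}=1$ and
\[c_{\{u,v\}}=\EE\prod_{w\ne u,v}\left(1+A_{uw}A_{vw}\sigma_u\sigma_v\right).\]
The last product is $2^{k-2}$ if $A_{uw}A_{vw}=\sigma_u\sigma_v$ for all $w\ne u,v$, and it is zero otherwise.
Therefore $c_{\{u,v\}}=2^{k-3}$ for aligned pairs and $c_{\{u,v\}}=0$ for all other pairs.
If $H$ has $m$ aligned pairs, then~\eqref{eq:expand} becomes
\[\rho(H,W)=1+\left(2^{k-3}m-\binom{k}{2}\right)\eps^2+O(\eps^3),\]
and the first claim follows from Proposition~\ref{prop:large}.

For $k=6$ we obtain $m\le 1$, so it suffices to show that one aligned pair $\{u,v\}$ yields another.
\emph{Switching} at a vertex, i.e., reversing all edges incident with it, does not change which pairs are aligned.
Let $K$ be the subtournament on the four vertices other than $u$ and $v$.
After switching at some vertices of $K$ and possibly at $v$, we have $\{u,v\}\to V(K)$, and by symmetry $u\to v$.
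A source of $K$ is now aligned with $v$, and a sink of $K$ is aligned with $u$.
If $K$ has neither, then it is triangular, and its part of size two is an aligned pair.
\end{proof}

\section{Specific constructions}
\label{sec:constructions}

Three Paley tournaments take care of the small tournaments that are left.
For a prime $\ell\equiv 3\pmod 4$, the \emph{Paley tournament} $P_\ell$ has vertex set $\ZZ_\ell$,
with $x\to y$ if $y-x$ is a non-zero square.
The non-zero squares are
\[\{1\}\mbox{ in }\ZZ_3,\qquad\{1,2,4\}\mbox{ in }\ZZ_7,\qquad\{1,3,4,5,9\}\mbox{ in }\ZZ_{11}.\]

\subsection{Blow-ups}
\label{subs:blowups}

Given a tournament $G$ with $\ell$ vertices, split $[0,1]$ into equal intervals $I_x$, $x\in V(G)$.
The \emph{blow-up} $W_G$ is the tournamenton equal to $1$ on $I_x\times I_y$ if $x\to y$, and to $1/2$ on each $I_x^2$.
Call a map $f\colon V(H)\to V(G)$ \emph{compatible} if every edge $u\to v$ of $H$ satisfies $f(u)\to f(v)$ or $f(u)=f(v)$, and
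let $e(f)$ be the number of edges of the first kind.
If $H$ has $k$ vertices, then~\eqref{eq:rho} reads
\begin{equation}
\label{eq:blowup}
\rho(H,W_G)=\ell^{-k}\sum_{f\text{ compatible}}2^{e(f)}.
\end{equation}

\begin{proposition}
\label{prop:blowups}
A non-transitive $k$-vertex tournament $H$ is not quasirandom-forcing in any of the following cases:
\begin{enumerate}
\item[(a)] $k\ge 7$;
\item[(b)] $k\in\{4,5\}$ and $H$ is triangular;
\item[(c)] $k\in\{5,6\}$ and $H$ embeds in $P_7$;
\item[(d)] $k=6$ and $H$ embeds in $P_{11}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:large}.
In~(a), the identity map shows that $\rho(H,W_H)\ge 2^{\binom{k}{2}}/k^k$, which exceeds one because $2^{k-1}>k^2$.

The $\binom{\ell}{2}$ maps $x\mapsto cx+t$, where $c$ is a non-zero square and $t\in\ZZ_\ell$, are automorphisms of $P_\ell$, and
any two of them agree on at most one vertex.
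Composing them with one non-constant compatible map $f$ from $H$ to $P_\ell$ thus gives distinct compatible maps, and
\[\rho(H,W_{P_\ell})\ge\binom{\ell}{2}\,2^{e(f)}\,\ell^{-k}.\]
In~(b), the three parts define a compatible map to $P_3$ with $e(f)=5$ if $k=4$ and $e(f)\ge 7$ if $k=5$.
In~(c) and~(d), the embedding has $e(f)=\binom{k}{2}$.
It remains to note that
\[3\cdot 2^5>3^4,\qquad 3\cdot 2^7>3^5,\qquad 21\cdot 2^{10}>7^5,\qquad 21\cdot 2^{15}>7^6,\]
and $55\cdot 2^{15}=1802240>1771561=11^6$.
\end{proof}

\subsection{Embeddings in Paley tournaments}
\label{subs:embed}

The last two propositions are purely combinatorial.
If a vertex $a$ has a unique in-neighbor, we denote it by $a^-$;
if a vertex $b$ has a unique out-neighbor, we denote it by $b^+$.

\begin{proposition}
\label{prop:five}
Let $H$ be a $5$-vertex tournament with no source, no sink and at most two aligned pairs.
Then $H$ is triangular, embeds in $P_7$, or is isomorphic to $F_5$.
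\end{proposition}

\begin{proof}
If all out-degrees were two, then each vertex would separate four pairs.
The ten numbers $s(u,v)$, each equal to $1$ or $3$ by~\eqref{eq:parity}, would sum to $20$, giving five aligned pairs.
So $H$ has one or two vertices of out-degree three, and equally many of out-degree one.
We may assume that the former all beat the latter, since otherwise $H$ is triangular.

Suppose that $v_1\to v_2$ both have out-degree three and $v_4\to v_5$ both have out-degree one.
These degrees force $\{v_2,v_5\}\to v_3\to\{v_1,v_4\}$ for the last vertex $v_3$, and $H$ is $F_5$.

Otherwise, let $a$ and $b$ be the only vertices with out-degree three and one, respectively.
If $a^-=b^+$, let $p\to q$ be the two remaining vertices.
Then $a\to\{p,q\}\to b$, and the degrees of $p$ and $q$ give $q\to a^-\to p$.
So $H$ is triangular with parts $\{a^-\}$, $\{a,p\}$ and $\{q,b\}$.
If $a^-\ne b^+$, then $a^-\to\{a,b\}\to b^+$, and the last vertex $p$ satisfies $a\to p\to b$.
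The degree of $a^-$ gives $\{b^+,p\}\to a^-$, and then that of $p$ gives $b^+\to p$.
So $(a,b,b^+,p,a^-)\mapsto(0,1,2,4,6)$ is an embedding in $P_7$.
\end{proof}

\begin{proposition}
\label{prop:six}
Let $H$ be a $6$-vertex tournament with no source, no sink and no aligned pair,
in which each of the out-degrees one and four occurs at most once.
Then $H$ embeds in $P_7$ or in $P_{11}$.
\end{proposition}

\begin{proof}
All pairs satisfy $1\le s(u,v)\le 3$, so~\eqref{eq:parity} implies that
\begin{equation}
\label{eq:two}
s(u,v)=2\quad\mbox{whenever $d^+(u)$ and $d^+(v)$ have different parities.}
\end{equation}
The map $x\mapsto -x$ reverses all edges of $P_\ell$, so we are free to reverse all edges of $H$.
As the out-degrees sum to $15$, this leaves three cases.

\medskip\noindent\emph{Out-degrees $2,2,2,3,3,3$.}
Let $X$ and $Y$ be the sets of vertices of out-degree three and two, respectively, and let $u\in X$.
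By~\eqref{eq:two}, $\sum_{v\ne u}s(u,v)\le 3\cdot 2+2\cdot 3=12$.
Each out-neighbor of $u$ contributes its out-degree to this sum, and each in-neighbor of $u$ contributes its in-degree.
If $u$ beat both other vertices of $X$, it would have one out-neighbor and two in-neighbors in $Y$, and
the sum would be $3+3+2+3+3=14$.
Hence $X$ induces a cyclic triangle and, by reversal, so does $Y$.

The edges from $Y$ to $X$ therefore form a perfect matching.
Index the vertices by $\ZZ_3$ so that $y_i\to x_i\to x_{i+1}$, where $x_i\in X$ and $y_i\in Y$.
If $y_i\to y_{i+1}$ for all $i$, then no vertex separates $x_0$ and $y_1$.
So $y_{i+1}\to y_i$ for all $i$, and $x_i\mapsto 2^i$, $y_i\mapsto -2^i$ is an embedding in $P_7$.

\medskip\noindent\emph{Out-degrees $2,2,2,2,3,4$.}
Let $u$ be the vertex of out-degree three, $X$ its set of out-neighbors, and $a\to b$ its two in-neighbors.
By~\eqref{eq:two}, $s(u,v)=2$ for all $v\ne u$.
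If $v\in X$ beats $i$ vertices of $X$ and $j$ vertices of $\{a,b\}$, then $s(u,v)=2-i+j$.
So $i=j$, and $i\ge 1$ because $v$ is not a sink.
It follows that $X$ induces a cyclic triangle, each vertex of which beats exactly one of $a$ and $b$.
The vertices separating $u$ and $b$ are the vertices of $X$ that beat $b$, so there are two of them, say $p\to q$.
If $w$ is the third vertex of $X$, then
\[a\to\{p,q\}\to b,\qquad b\to w\to a,\qquad q\to w\to p,\]
and $(a,b,p,q,w,u)\mapsto(0,1,9,3,6,5)$ is an embedding in $P_{11}$.

\medskip\noindent\emph{Out-degrees $1,2,2,3,3,4$.}
Let $a$ and $b$ be the vertices of out-degree four and one, respectively.
Every other vertex has at most three out-neighbors and at most three in-neighbors.
If $b\to a$ or $a^-=b^+$, then all other vertices separate $a$ and $b$.
So $a\to b$ and $a^-\ne b^+$. Denoting the two remaining vertices by $p\to q$, we have
\[a^-\to\{a,b\}\to b^+\qquad\mbox{and}\qquad a\to\{p,q\}\to b.\]

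Suppose that $p\to b^+$.
Then $p$ beats $b$, $q$ and $b^+$, so $a^-\to p$.
Now $a^-\to\{a,b,p\}\to b^+$, which forces $b^+\to q\to a^-$ and makes the pair $\{a^-,b^+\}$ aligned.
Hence $b^+\to p$, and the same argument with all edges reversed gives $q\to a^-$.

Some vertex separates $p$ and $q$, so $q\to b^+$ or $a^-\to p$.
In the first case, $b^+$ has the in-neighbors $a,b,q$; in the second, $a^-$ has the out-neighbors $a,b,p$.
Either way, $b^+\to a^-$. Map $(a,b,p,q)$ to $(0,1,9,3)$, and let
\[b^+\mapsto\begin{cases}4&\mbox{if $q\to b^+$,}\\5&\mbox{otherwise,}\end{cases}
\qquad\qquad
a^-\mapsto\begin{cases}8&\mbox{if $a^-\to p$,}\\7&\mbox{otherwise.}\end{cases}\]
The pair $(b^+,a^-)$ is sent to $(4,7)$, $(4,8)$ or $(5,8)$, each of which is an edge of $P_{11}$.
The other edges are preserved too, since in $P_{11}$ we have $0\to 1$, $9\to 3$ and
\begin{gather*}
\{7,8\}\to\{0,1\}\to\{4,5\},\qquad 0\to\{9,3\}\to 1,\\
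\{4,5\}\to 9,\qquad 3\to\{7,8\},\qquad 5\to 3\to 4,\qquad 8\to 9\to 7.
\end{gather*}
Thus $H$ embeds in $P_{11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first a sequence converging to $W_{P_3}$.
The compatible maps from $P_3$ to itself are the three constant maps and the three rotations,
so $\rho(P_3,W_{P_3})=(3+3\cdot 8)/27=1$ by~\eqref{eq:blowup}.
As the densities of $P_3$ and $T_3$ sum to one,
every tournament $H$ with at most three vertices has limit density $r(H)$ in this sequence.
The sequence is not quasirandom,
since the triangular $4$-vertex tournament has normalized density at least $3\cdot 2^5/3^4>1$.
So no tournament with at most three vertices is quasirandom-forcing.

Now let $H$ be a non-transitive quasirandom-forcing tournament with $k\ge 4$ vertices.
Proposition~\ref{prop:blowups}(a) gives $k\le 6$, so Propositions~\ref{prop:degrees} and~\ref{prop:pairs} apply.
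If $k=4$, then $H$ is triangular, as it has no source and no sink.
If $k=5$, then $H$ satisfies the assumptions of Proposition~\ref{prop:five}, and
if $k=6$, those of Proposition~\ref{prop:six}.
Proposition~\ref{prop:blowups} excludes every resulting possibility except that $H$ is isomorphic to $F_5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BabC00}
L.~Babai and P.~J. Cameron:
\emph{Automorphisms and enumeration of switching classes of tournaments},
Electron. J. Combin. \textbf{7} (2000), R38.

\bibitem{BeiH65}
L.~W. Beineke and F.~Harary:
\emph{The maximum number of strongly connected subtournaments},
Canad. Math. Bull. \textbf{8} (1965), 491--498.

\bibitem{BucLSS21}
M.~Buci\'c, E.~Long, A.~Shapira and B.~Sudakov:
\emph{Tournament quasirandomness from local counting},
Combinatorica \textbf{41} (2021), 175--208.

\bibitem{ChuG91}
F.~R.~K. Chung and R.~L. Graham:
\emph{Quasi-random tournaments},
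J. Graph Theory \textbf{15} (1991), 173--198.

\bibitem{ChuGW89}
F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson:
\emph{Quasi-random graphs},
Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CorPS19}
L.~N. Coregliano, R.~F. Parente and C.~M. Sato:
\emph{On the maximum density of fixed strongly connected subtournaments},
Electron. J. Combin. \textbf{26} (2019), P1.44.

\bibitem{CorR17}
L.~N. Coregliano and A.~A. Razborov:
\emph{On the density of transitive tournaments},
J. Graph Theory \textbf{85} (2017), 12--21.

\bibitem{DiaJ08}
P.~Diaconis and S.~Janson:
\emph{Graph limits and exchangeable random graphs},
Rend. Mat. Appl. (7) \textbf{28} (2008), 33--61.

\bibitem{HanKKMPSV23}
R.~Hancock, A.~Kabela, D.~Kr\'al', T.~Martins, R.~Parente, F.~Skerman and J.~Volec:
\emph{No additional tournaments are quasirandom-forcing},
European J. Combin. \textbf{108} (2023), 103632; arXiv:1912.04243.

\bibitem{Lov93}
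L.~Lov\'asz:
\emph{Combinatorial Problems and Exercises}, 2nd edition, North-Holland, 1993.

\bibitem{LovS06}
L.~Lov\'asz and B.~Szegedy:
\emph{Limits of dense graph sequences},
J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

\bibitem{NoeRS26}
J.~A. Noel, A.~Ranganathan and L.~M. Simbaqueba:
\emph{Forcing quasirandomness in a regular tournament},
Innov. Graph Theory \textbf{3} (2026), 127--169; arXiv:2501.11675.

\bibitem{Rod86}
V.~R\"odl:
\emph{On universality of graphs with uniformly distributed edges},
Discrete Math. \textbf{59} (1986), 125--134.

\bibitem{Tho87}
A.~Thomason:
\emph{Pseudo-random graphs},
Ann. Discrete Math. \textbf{33} (1987), 307--331.

\bibitem{ZenYZL25}
J.~Zeng, L.~You, X.~Zhao and H.-J. Lai:
\emph{On the characterizations of $\mathcal{D}_k\setminus\mathcal{D}_{k-2}$},
preprint (2025), arXiv:2508.07332.

\end{thebibliography}

\end{document}
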